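\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Pw}{\mathcal P_2}
\newcommand{\Law}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\dw}{{\bf d}_2}
\newcommand{\ep}{\varepsilon}
\renewcommand{\hat}{\widehat}
\renewcommand{\bar}{\overline}

\begin{document}
\title[The master equation under the Lasry--Lions condition]{Well-posedness of the master equation with no idiosyncratic noise under the Lasry--Lions condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the master equation of Mean Field Games with common noise, no idiosyncratic noise and a semiconcave monotone coupling has a weak solution, and that the solution itself, rather than its space gradient, is unique at every absolutely continuous measure. Under a mild strictness condition it is unique and continuous everywhere, even if the coupling is only Lipschitz continuous. This removes both the undetermined $m$-dependent constant and the strong monotonicity assumption from a theorem of Cardaliaguet and Souganidis. An example shows that, under monotonicity alone, continuity and uniqueness fail at singular measures.
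\end{abstract}

\maketitle

\section*{Introduction}

We prove existence and uniqueness of weak solutions of the master equation of Mean Field Games (MFG for short) with no idiosyncratic noise. The uniqueness concerns the value function and not only its gradient, and the only monotonicity needed is that of Lasry and Lions.

The equation, which goes back to Lions \cite{LiC}, is
\begin{equation}\label{ME}
\begin{split}
U+H(D_xU,x)&+\int_{\R^d}D_mU(x,m,y)\cdot D_pH(D_xU(y,m),y)\,m(dy)\\
&-\beta\mathcal MU=F(x,m)\quad\text{in }\R^d\times\Pw .
\end{split}
\end{equation}
Here $\beta\ge0$ is the intensity of the common noise, and
\[
\mathcal MU(x,m)=\Delta_b\big[U(x+b,(id+b)\sharp m)\big]\big|_{b=0}
\]
collects the second-order terms it generates. The Hamiltonian is convex in $p$ and the coupling is monotone, that is,
\begin{equation}\label{mono}
\mathcal I(m,m'):=\int_{\R^d}(F(x,m)-F(x,m'))(m-m')(dx)\ge0 .
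\end{equation}
Shocks form in $D_xU$, so \eqref{ME} has no classical solution in general.

Building on the monotone solutions of Bertucci \cite{Be20,Be21}, Cardaliaguet and Souganidis \cite{CS} defined weak solutions of \eqref{ME}, which we call CS solutions. They proved that two of them differ by a function of $m$. They also constructed one when $F$ is $C^{1,1}$ in $x$, strictly monotone, and strongly monotone in the sense that, for some $\alpha>0$,
\begin{equation}\label{strong}
\mathcal I(m,m')\ge\alpha\|F(\cdot,m)-F(\cdot,m')\|_{L^2(\R^d)}^2 .
\end{equation}
Their definition does not distinguish $U$ from $U+c(m)$, and the characterization of $U$ is left open in \cite{CS}.

We modify the definition so that it detects the constant (Definition \ref{def}). A smooth function is then a weak solution if and only if it solves \eqref{ME} (Proposition \ref{consist}). For the Hamiltonians of \cite{CS} and a bounded, Lipschitz continuous and monotone $F$, we obtain the following results.

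\smallskip
(1) If $F$ is semiconcave in $x$, a weak solution exists, and all weak solutions coincide and are continuous at every absolutely continuous measure. If $d=1$ or $H=|p|^2/2$, the same holds at every measure which vanishes on sets of finite $\mathcal H^{d-1}$ measure (Theorem \ref{main}(i)).

(2) If $\mathcal I(m,m')=0$ implies $F(\cdot,m)=F(\cdot,m')$, there is exactly one weak solution on $\R^d\times\Pw$, and it is continuous. Semiconcavity is not needed (Theorem \ref{main}(ii)).

(3) If both conditions hold, which is less than is assumed in \cite{CS}, the CS solutions are exactly the functions $U+c(m)$, with $U$ the weak solution and $c$ bounded and continuous (Theorem \ref{relation}).

(4) The restriction on $m$ in (1) cannot be removed. For all $d$ and $\beta$, and $H=|p|^2/2$, there is a smooth monotone $F$ for which no CS solution exists and uniqueness fails, even modulo constants, at measures carried by four hyperplanes (Theorem \ref{ex1}). If the conditions in (1) and (2) are both dropped, there may be a continuum of continuous weak solutions (Theorem \ref{ex2}).
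\smallskip

Thus the dimension $d-1$ in (1) is sharp. We do not know whether it is also the threshold for general $H$ when $d\ge2$.

We next describe the strategy. The notion of solution is a viscosity inequality for
\[
\int_{\R^d}U(x,m)(m-m')(dx)+\theta U(z,m),\qquad |\theta|\le1,
\]
in which the last term represents a tagged player with a signed weight. We replace the gradient of $U$, which appears in \cite{CS}, by a maximum over its possible values. The inequality then says that this quantity is a supersolution of the Isaacs equation of a zero-sum game between two populations, and it requires no regularity of $U$ in $m$. We do not compare two solutions with each other. We compare one solution with the lower value of the zero-sum game, let the second population follow an MFG equilibrium, and send $\theta\to0^\pm$.

This identifies $U(\cdot,m)$ provided that approximate equilibria starting near $m$ generate nearly the same costs. Without strict monotonicity, this has to come from the uniqueness of the optimal trajectories. With a common noise, the optimal flow was constructed in \cite{CS20} for $H=\frac12a(x)|p|^2+b(x)\cdot p$, and the general case is left open in \cite{CS20,CS}. We settle it in Theorem \ref{flow}. The point is that the second differences of the value function along an optimal trajectory, suitably corrected, are nonnegative supermartingales.

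The MFG theory originates in \cite{LL,HMC}, and classical solutions of the master equation with idiosyncratic noise are built in \cite{CDLL}. Solutions for nonsmooth data are studied in \cite{MZ}, and several notions are compared in \cite{LLMW} in a regime where $D_xU$ is Lipschitz continuous. Degenerate equations with displacement monotone data are treated in \cite{BMM,Me}. The constructions in \cite{CDL,CS20,CSS,BHYY} of equilibria adapted to the common noise use strict monotonicity or assume uniqueness of the best response. Graber and M\'esz\'aros \cite{GM} showed that \eqref{mono} does not force uniqueness of equilibria in deterministic games.

Several of our tools come from earlier work. Testing against measures whose mass is not one, in order to recover the constant under strict monotonicity, is an idea of \cite{Be21}, where there is idiosyncratic noise and the solutions are $C^2$ in $x$. The lift of the tested quantity to a Hilbert space is that of \cite{CS}. Proposition \ref{super} is a superoptimality principle in the spirit of \cite{Sw}. We formulate the game with laws on path space, as in \cite{CDL}, and solve it by Minty's method, used for MFG in \cite{FG}. The Lipschitz backward flow of a one-sided Lipschitz field is classical \cite{BJM}, and Theorem \ref{ex2} rests on Beck's example of an ordinary differential equation with many flows \cite{Beck}.

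\subsection*{Organization of the paper}
Section 1 contains the assumptions and some tools. In section 2 we study the underlying game. Section 3 is devoted to the master equation, section 4 to the comparison with \cite{CS}, and section 5 to the examples.

\subsection*{Notation}
$\Pw$ is the space of probability measures on $\R^d$ with finite second moment, endowed with the Wasserstein distance $\dw$. We write $\|m\|_\infty$ for the $L^\infty$-norm of the density of $m$, and set it equal to $+\infty$ if there is no density. The closed ball of radius $r$ is $B_r$, the canonical basis is $e_1,\dots,e_d$, and $\sigma=\sqrt{2\beta}$. A function $u$ is semiconcave with constant $C$ if $u(x+y)+u(x-y)-2u(x)\le C|y|^2$, and $D^+u$ is its superdifferential.

\section{Preliminaries and assumptions}

\subsection*{The Hilbert space setting}
We fix a standard atomless probability space $(\Omega,\P)$, write $L^2=L^2(\Omega;\R^d)$, and denote the law of $X$ by $\Law(X)$. The common noise $W$ is the canonical process on the Wiener space $(\Omega',\P')$, whose points are denoted by $w$.

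We call $X\in L^2$ \emph{free} if $\Omega$ carries a uniform random variable independent of $X$. Any conditional law given $(X,W)$ can then be realized on $\Omega\times\Omega'$. Every $X$ is a limit of free variables with the same law: it suffices to resample $X$ on each event $\{X\in A\}$, for $A$ in a fine partition of $\R^d$. Hence, if $m_n\to\Law(X)$, there are free $X_n\to X$ with $\Law(X_n)=m_n$.

We work in $\HH=L^2\times L^2\times\R^d$, with points $Z=(X,Y,z)$. For $b\in\R^d$ and a bounded symmetric bilinear form $\X$ on $\HH$, we set
\[
\iota b=(b,b,b)\in\HH,\qquad \Lambda(\X)=\sum_{k=1}^d\X(\iota e_k,\iota e_k).
\]

\subsection*{Tools from viscosity solutions}
We write $(\X,p)\in D^{2,-}V(Z)$ if
\[
V(Z+Z')\ge V(Z)+\langle p,Z'\rangle+\tfrac12\X(Z',Z')-o(\|Z'\|^2).
\]
The superjet $D^{2,+}$ and the closures $\bar D^{2,\pm}$ are defined as usual. If $V$ is bounded below, the remainder is also globally $O(\|Z'\|^2)$. Hence, for maps $A_h:\Omega'\to\HH$ with $\|A_h\|\le Ch$,
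\begin{equation}\label{taylor}
\E'\,V(Z+A_h+\sigma\iota W_h)\ge V(Z)+\E'\langle p,A_h\rangle+\beta h\Lambda(\X)-o(h).
\end{equation}

We use two known results. The first is Stegall's variational principle (see \cite[Section 3.2]{FGS}). Consider a proper lower semicontinuous function on a Hilbert space, which is bounded below and either is restricted to a closed ball or grows quadratically. After adding a linear form of arbitrarily small norm, it has a strong minimum, that is, a minimum point to which all minimizing sequences converge. The second is Lions' lemma \cite[Lemma 4]{Li89}, in the semicontinuous form given in \cite[Section 3.2]{FGS}.

\begin{lem}\label{lions}
Let $\Pi$ be an orthogonal projection of finite rank in a separable Hilbert space, and let $V_1$ and $-V_2$ be upper semicontinuous and bounded above by $C-c\|\cdot\|^2$, with $c>0$. Assume that $V_1(Z)-V_2(Z')-\|Z-Z'\|^2/(2\delta)$ has a strong maximum at $(Z_1,Z_2)$, and set $p=(Z_1-Z_2)/\delta$. Then there are $\X_i=\Pi\X_i\Pi$ with $\X_1\le\X_2$,
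\[
(\X_1+\tfrac2\delta\Pi^\perp,p)\in\bar D^{2,+}V_1(Z_1)\quad\text{and}\quad(\X_2-\tfrac2\delta\Pi^\perp,p)\in\bar D^{2,-}V_2(Z_2).
\]
\end{lem}

\subsection*{The assumptions}
Two conditions are in force throughout. The first is the one under which existence is proved in \cite{CS}.

\smallskip\noindent
(H) $H\in C^1(\R^d\times\R^d)$ is convex in $p$. On each set $B_r\times\R^d$, $H$ is bounded and $D_pH$ is bounded and Lipschitz continuous. There are $\kappa>0$ and $C_0$ such that, for all $q\in\R^d$ and $|e|=1$, in the sense of distributions,
\[
\kappa^2(p\cdot D_pH-H)+D^2_{pp}H\,q\cdot q+2D^2_{px}H\,e\cdot q+D^2_{xx}H\,e\cdot e\ge-C_0 .
\]
(F) $F:\R^d\times\Pw\to\R$ is bounded, Lipschitz continuous and satisfies \eqref{mono}.
\smallskip

The next two are assumed only where this is stated.

\smallskip\noindent
(SC) $F(\cdot,m)$ is semiconcave, uniformly in $m$.

\smallskip\noindent
(SM) $\mathcal I(m,m')=0$ implies $F(\cdot,m)=F(\cdot,m')$.
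\smallskip

Either one of strict monotonicity and \eqref{strong} implies (SM). Subtracting the same constant from $H$ and $F$ changes neither \eqref{ME} nor the notions of solution below. We may therefore assume that $C_0=0$ and $H(0,\cdot)\le0$.

\subsection*{The truncated Lagrangian}
For $K>0$ we set
\[
T(q,p,x)=H(q,x)+D_pH(q,x)\cdot(p-q),\qquad H^K(p,x)=\max_{|q|\le K}T(q,p,x).
\]
Then $H^K\le H$, and $H^K$ is nondecreasing in $K$. From now on $K$ is any number larger than
\[
K_0=\kappa\big(\|H(0,\cdot)\|_\infty+2\|F\|_\infty\big)+\mathrm{Lip}(F),
\]
and we let $R=\sup_{B_K\times\R^d}|D_pH|$ and
\[
L(x,v)=\max_{|p|\le K}(-p\cdot v-H(p,x)),\qquad \bar H(p,x)=\max_{|v|\le R}(-p\cdot v-L(x,v)).
\]
By the convexity of $H$,
\begin{equation}\label{dual}
-p\cdot v-L(x,v)=T(q,p,x)\quad\text{if }|q|\le K\text{ and }v=-D_pH(q,x).
\end{equation}
It follows that $H^K\le\bar H$, and that $H^K=\bar H=H$ for $|p|\le K$. The Lagrangian meaning of (H) was pointed out in \cite{CSS}. We need it in the following form.

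\begin{lem}\label{lagr}
For all $x,y,v\in\R^d$,
\[
L(x+y,v)+L(x-y,v)\le2\cosh(\kappa|y|)L(x,v),\qquad 0\le L(x+y,v)\le e^{\kappa|y|}L(x,v).
\]
In particular, on $\R^d\times B_R$, $L$ is bounded, Lipschitz continuous and uniformly semiconcave in $x$, and $\bar H$ is globally Lipschitz continuous.
\end{lem}

\begin{proof}
Write $y=he$ with $|e|=1$, and let $c=\cosh(\kappa h)$ and $p_\pm\in B_K$. The solution of $p''=\kappa^2p$ with $p(\pm h)=p_\pm$ satisfies $p(0)=(p_++p_-)/(2c)\in B_K$. Mollifying $H$ and using (H), we see that $g(t)=H(p(t),x+te)$ satisfies $g''\ge\kappa^2g$ in the sense of distributions. The maximum principle gives $g(h)+g(-h)\ge2cg(0)$, so
\[
-(p_++p_-)\cdot v-H(p_+,x+y)-H(p_-,x-y)\le2cL(x,v).
\]
This is the first inequality. For $a_n=L(x+ny,v)$ and $d_n=a_{n+1}-e^{-\kappa h}a_n$, it reads $d_n\le e^{\kappa h}d_{n-1}$. Since $(a_n)$ is bounded, $d_0\ge0$. Exchanging $x$ and $x+y$ gives the upper bound in the second inequality, and $L\ge-H(0,\cdot)\ge0$.
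\end{proof}

\section{The underlying game}

\subsection*{The control problem}
Let $\Gamma$ be the set of $R$-Lipschitz paths $\gamma:[0,\infty)\to\R^d$, with the topology of locally uniform convergence. On $\Omega'\times\Gamma$ we consider the filtration $(\G_t)$ generated by $(W,\gamma)$ and the state
\[
\xi_t=\gamma_t+\sigma W_t .
\]
A \emph{strategy} is a probability $Q$ on $\Omega'\times\Gamma$ under which $W$ is a $(\G_t)$-Brownian motion, and $\K(m)$ is the convex set of strategies under which $\gamma_0$ has law $m$.

A function of $(t,w)$ is \emph{nonanticipative} if it depends on $w$ only through $w|_{[0,t]}$. A \emph{control} is a nonanticipative Borel map $\alpha:[0,\infty)\times\Omega\times\Omega'\to B_R$, and it is \emph{pure} if it does not depend on $\omega\in\Omega$. For $X\in L^2$, the law $Q^{X,\alpha}$ of $(W,X+\int_0^\cdot\alpha_s\,ds)$ belongs to $\K(\Law(X))$.

An \emph{environment} is a function $f_t(x,w)=F(x,\mu_t(w))$, where $\mu$ is a nonanticipative Borel map with values in $\Pw$. We set
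\[
J(Q,f)=\E^Q\!\int_0^\infty\! e^{-t}\big(L(\xi_t,\dot\gamma_t)+f_t(\xi_t)\big)dt,\qquad u^f(x)=\inf_{\K(\delta_x)}J(\cdot,f).
\]
Both are $1$-Lipschitz in $f$ for $\|f\|_*=\E'\int_0^\infty e^{-t}\|f_t\|_\infty dt$. With $\otimes_t$ denoting concatenation at time $t$, we define
\[
f^{t,w}_s(x,w')=f_{t+s}(x,w\otimes_tw'),\qquad u^f_t(x,w)=u^{f^{t,w}}(x).
\]
The \emph{pair shifted at time $t$} is $(W_{t+\cdot}-W_t,\gamma_{t+\cdot}+\sigma W_t)$. The next lemma collects standard facts.

\begin{lem}\label{control}
{\rm(i)} If $m_n\to m$ and $Q_n\in\K(m_n)$, a subsequence converges weakly to some $Q\in\K(m)$, and along it $J(Q,f)\le\liminf J(Q_n,f)$.

{\rm(ii)} If $X$ is free and $Q\in\K(\Law(X))$, there are controls $\alpha^n$ such that $J(Q^{X,\alpha^n},f)\to J(Q,f)$ uniformly in $f$. Moreover, $u^f(x)$ is the infimum of the cost over pure controls.

{\rm(iii)} The functions $u^f$ are uniformly bounded and $K_0$-Lipschitz. Under {\rm(SC)} they are semiconcave with the constant $C_1$ of the functions $L(\cdot,v)+F(\cdot,m)$.

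{\rm(iv)} Under any strategy $Q$,
\[
M_t=e^{-t}u^f_t(\xi_t)+\int_0^te^{-s}\big(L(\xi_s,\dot\gamma_s)+f_s(\xi_s)\big)ds
\]
is a submartingale. We have $\min_{\K(m)}J(\cdot,f)=\int u^fdm$, and $Q\in\K(m)$ is optimal if and only if $M$ is a martingale.
\end{lem}

\begin{proof}
(i) The sequence is tight, and the conditions defining a strategy are closed. The Lagrangian part of the cost is lower semicontinuous in $(w,\gamma)$, since $L$ is convex in $v$. As the law of $W$ is fixed, weak convergence extends to bounded integrands which are Borel in $w$ and continuous in $\gamma$ \cite{JM}. This takes care of $f$.

(ii) Let $t_k=k/n$, and let $\gamma^n$ be the piecewise affine path with $\gamma^n_0=\gamma_0$ and $\gamma^n_{t_{k+1}}=\gamma_{t_k}$. Then $\gamma^n\to\gamma$ uniformly and $\dot\gamma^n\to\dot\gamma$ a.e., so the costs converge uniformly in $f$. Since $Q$ is a strategy, the conditional law of $\gamma_{t_k}$ given $(W,\gamma_{t_0},\dots,\gamma_{t_{k-1}})$ involves only $W|_{[0,t_k]}$. We sample these laws successively, starting from $X$ and using independent uniform variables on $\Omega$. This represents the law of $(W,\gamma^n)$ as some $Q^{X,\alpha^n}$. If $X$ is constant, the cost of a control is an average over $\omega$ of costs of pure controls.

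(iii) The feedback $\dot\gamma_t=-D_pH(0,\xi_t)$ has Lagrangian cost at most $\|H(0,\cdot)\|_\infty$. An optimal strategy from $x$ therefore has Lagrangian cost at most $\|H(0,\cdot)\|_\infty+2\|F\|_\infty$. Translating it by $y$ and using Lemma \ref{lagr}, we get $u^f(x+y)-u^f(x)\le K_0|y|+O(|y|^2)$. Translating it by $\pm y$ gives the semiconcavity.

(iv) By (ii), $u^f$ is the infimum over a fixed countable dense set of pure controls. Hence $u^f_t(x,w)$ is Borel, and $\ep$-optimal pure controls can be selected measurably. Let $s<t$. Follow $\gamma$ up to time $t$, and then use such a control for $u^f_t(\xi_t)$. Conditionally on $\G_s$, the law of the resulting pair shifted at time $s$ belongs a.s.\ to $\K(\delta_{\xi_s})$. Its cost is thus at least $u^f_s(\xi_s)$, which gives $M_s\le\E^Q[M_t|\G_s]+\ep$. The remaining claims follow from the same selection at time $0$, from (i), and from $\E^QM_t\to J(Q,f)$ as $t\to\infty$.
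\end{proof}

\subsection*{The optimal flow}
In this subsection $f$ is a fixed environment and $u_t=u^f_t$. We need an optimality condition, whose proof is postponed to the end of the subsection.

\begin{lem}\label{foc}
Let $Q$ be optimal. Then, $dt\otimes Q$-a.e., $\dot\gamma_t=-D_pH(P_t,\xi_t)$ for some $P_t\in B_{K_0}$. Under {\rm(SC)} we can take for $P_t$ the element of least norm of $D^+u_t(\xi_t)$.
\end{lem}

Under (SC), optimal paths therefore solve
\begin{equation}\label{incl}
\dot\gamma_t\in\mathcal B_t(\gamma_t+\sigma w_t),\qquad \mathcal B_t(x)=\operatorname{co}\{-D_pH(p,x):p\in D^+u_t(x,w)\}.
\end{equation}
We call $x$ a \emph{tame} point of a semiconcave function $u$ if
\[
\liminf_{k\to\infty}\ 4^k\sum_{i=1}^d\big(2u(x)-u(x+2^{-k}e_i)-u(x-2^{-k}e_i)\big)<\infty .
\]
By Alexandrov's theorem, Lebesgue-a.e.\ point is tame.

\begin{thm}\label{flow}
Assume {\rm(SC)} and one of the following:
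\begin{enumerate}
\item[(a)] $m$-a.e.\ point is tame for $u^f$;
\item[(b)] $d=1$ or $H=|p|^2/2$, and $m$ vanishes on sets of finite $\mathcal H^{d-1}$ measure.
\end{enumerate}
Then, for $m\otimes\P'$-a.e.\ $(x,w)$, \eqref{incl} has exactly one solution $G(x,w)$ starting from $x$. The optimal strategy in $\K(m)$ is unique, and under it $\gamma=G(\gamma_0,W)$.

In case {\rm(a)}, $\xi_t$ is a.s.\ tame for $u_t$, for every $t$. If $\|m\|_\infty<\infty$, the conditional law of $\xi_t$ given $W$ has a density bounded by $e^{Ct}\|m\|_\infty$, where $C$ does not depend on $f$ or $m$.
\end{thm}

\begin{proof}
Let $Q\in\K(m)$ be optimal. Let $\Sigma$ be the set of $(x,w)$ for which \eqref{incl} has two solutions starting from $x$. It is analytic, hence universally measurable. The law of $(\gamma_0,W)$ is $m\otimes\P'$ under every element of $\K(m)$. By Lemma \ref{foc}, the first part of the theorem follows once we show that $\Sigma$ is negligible.

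\smallskip
\emph{Step 1: a supermartingale.} Write $\ell_s=L(\cdot,\dot\gamma_s)+f_s$ and, for a function $g$,
\[
\delta^yg(x)=C_1|y|^2+2g(x)-g(x+y)-g(x-y).
\]
Both $\delta^yu_t$ and $\delta^y\ell_s$ are nonnegative. Let $M^{\pm y}$ be the processes of Lemma \ref{control}(iv) for the paths $\gamma\pm y$. They are submartingales, while $M$ is a martingale. Since
\[
2M_t-M^y_t-M^{-y}_t+C_1|y|^2=e^{-t}\delta^yu_t(\xi_t)+\int_0^te^{-s}\delta^y\ell_s(\xi_s)ds
\]
and the integral is nondecreasing, $e^{-t}\delta^yu_t(\xi_t)$ is a nonnegative supermartingale. So is
\[
N^k_t=4^ke^{-t}\sum_{i=1}^d\delta^{2^{-k}e_i}u_t(\xi_t).
\]
Let $\bar N^k$ be the essential supremum of $N^k_t$ in $t$. By Fubini's theorem, for almost every realization $(\tau_n)$ of a sequence of independent exponential times, $\bar N^k=\sup_nN^k_{\tau_n}$ $Q$-a.s. The maximal inequality on a countable set of times gives
\[
Q(\bar N^k>a\,|\,\G_0)\le N^k_0/a .
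\]
In case (a), $\liminf_kN^k_0<\infty$ a.s. The conditional Fatou lemma then yields
\begin{equation}\label{liminf}
\liminf_{k\to\infty}\bar N^k<\infty\qquad Q\text{-a.s.}
\end{equation}
It also yields $\liminf_kN^k_t<\infty$ a.s.\ for each $t$, which says that $\xi_t$ is tame for $u_t$.

\smallskip
\emph{Step 2: case {\rm(a)}.} The function
\[
\phi(y)=\tfrac{C_1}2|y|^2+u_t(\xi_t)+P_t\cdot y-u_t(\xi_t+y)
\]
is convex and nonnegative, and $\phi(y)+\phi(-y)=\delta^yu_t(\xi_t)$. Hence $\phi\le4^{-k}e^tN^k_t$ on the convex hull of the points $\pm2^{-k}e_i$. This hull contains $B_{2\rho_k}$, where $\rho_k=2^{-k-1}/\sqrt d$. The subgradients of $\phi$ on $B_{\rho_k}$ are thus bounded by $4d\,e^tN^k_t\rho_k$, and so
\[
|p-P_t|\le(C_1+4d\,e^tN^k_t)\rho_k\qquad\text{if }|y|\le\rho_k\text{ and }p\in D^+u_t(\xi_t+y).
\]
Fix $\tau>0$ and a pair $(w,\gamma)$ for which \eqref{liminf} and Lemma \ref{foc} hold. Let $\gamma'$ solve \eqref{incl} with $\gamma'_0=\gamma_0$. There is a constant $A$ such that, for infinitely many $k$,
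\[
|\dot\gamma'_t-\dot\gamma_t|\le A\rho_k\qquad\text{for a.e. }t\le\tau\text{ such that }|\gamma'_t-\gamma_t|\le\rho_k .
\]
If $\gamma'_s=\gamma_s$, it follows that $|\gamma'-\gamma|\le\rho_k$ on $[s,s+1/A]\cap[0,\tau]$ for all these $k$. Thus $\gamma'=\gamma$ on that interval and, by iteration, on $[0,\tau]$. Hence $\Sigma$ is negligible.

\smallskip
\emph{Step 3: the bound on the density.} Fix $w$. Let $H^\ep$ and $u^\ep_t$ be mollifications of $H$ and $u_t$, and let $\Phi^\ep_t$ be the flow of
\[
b^\ep_t(y)=-D_pH^\ep(Du^\ep_t(y+\sigma w_t),y+\sigma w_t).
\]
The convexity of $H$ and the semiconcavity of $u_t$ give $\operatorname{div}b^\ep_t\ge-C$. If $x_\ep\to x$, the limit points of $Du^\ep_t(x_\ep)$ lie in $D^+u_t(x)$. By Mazur's lemma, limits of trajectories of $b^\ep$ therefore solve \eqref{incl}. If $\|m\|_\infty<\infty$, then (a) holds, so $\Phi^\ep_t(x)\to G_t(x,w)$ for $m\otimes\P'$-a.e.\ $(x,w)$. The bound $\|\Phi^\ep_t\sharp m\|_\infty\le e^{Ct}\|m\|_\infty$ passes to the limit.

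\smallskip
\emph{Step 4: case {\rm(b)}.} If $d=1$ or $H=|p|^2/2$, semiconcavity gives
\[
(v-v')\cdot(x-x')\ge-C|x-x'|^2\qquad\text{for }v\in\mathcal B_t(x),\ v'\in\mathcal B_t(x'),
\]
and the same bound for $b^\ep$. Fix $w$ and $\tau>0$. The homeomorphisms $\Psi^\ep=(\Phi^\ep_\tau)^{-1}$ are $e^{C\tau}$-Lipschitz. Moreover, \eqref{incl} has backward uniqueness, so $\Psi^\ep(\gamma_\tau)\to\gamma_0$ for each of its solutions.

Let $S$ be the set of $x\in B_n$ from which two solutions start that are at least $1/n$ apart at time $\tau$. Let $x_1,\dots,x_N\in S$ have mutual distances larger than $r\in(0,1)$. For small $\ep$, each $\Phi^\ep_\tau(x_i+B_{r/4})$ is connected and has diameter at least $1/n$. Its $e^{-C\tau}r/4$-neighborhood then has volume at least $cr^{d-1}$, and it is contained in $\Phi^\ep_\tau(x_i+B_{r/2})$. The latter sets are disjoint and lie in a fixed ball. Hence $N\le C_{n,\tau}r^{1-d}$, and the closure of $S$ has finite $\mathcal H^{d-1}$ measure. Taking the union over $n$ and rational $\tau$, we see that every $w$-section of $\Sigma$ is $m$-negligible.
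\end{proof}

\begin{proof}[The proof of Lemma \ref{foc}]
Let $v$ be a $(\G_t)$-progressive process with values in $B_R$. We replace $\dot\gamma$ by $v$ on $[t,t+h]$ and set $y_{t,h}=\int_t^{t+h}(v_s-\dot\gamma_s)ds$. Lemma \ref{control}(iv) gives
\begin{multline*}
\E^Q\Big[\int_t^{t+h}e^{-s}\big(L(\xi_s,v_s)-L(\xi_s,\dot\gamma_s)\big)ds\\
+e^{-t-h}\big(u_{t+h}(\xi_{t+h}+y_{t,h})-u_{t+h}(\xi_{t+h})\big)\Big]\ge-Ch^2e^{-t}.
\end{multline*}
We bound the last difference by $K_0|y_{t,h}|$, integrate in $t$, divide by $h$ and let $h\to0$. This yields
\[
\E^Q\int_0^\infty e^{-t}\big(L(\xi_t,v_t)-L(\xi_t,\dot\gamma_t)+K_0|v_t-\dot\gamma_t|\big)dt\ge0 .
\]
For $v^0$ in a countable dense subset of $B_R$, take $v_t=v^0$ where this makes the integrand negative, and $v_t=\dot\gamma_t$ elsewhere. It follows that, a.e., $\dot\gamma_t$ minimizes $L(\xi_t,v)+K_0|v-\dot\gamma_t|$ over $B_R$. By the sum rule for subdifferentials, it minimizes $L(\xi_t,v)+P_t\cdot v$ for some $P_t\in B_{K_0}$. Thus $-\dot\gamma_t$ is a subgradient of $\bar H(\cdot,\xi_t)$ at $P_t$. Since $\bar H=H$ near $P_t$, the first claim follows.

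Under (SC), let $P_t$ be as in the statement. We bound the difference by $P_{t+h}\cdot y_{t,h}+Ch^2$ instead, and the same argument shows that $\dot\gamma_t$ minimizes $L(\xi_t,v)+P_t\cdot v$.
\end{proof}

\subsection*{The existence of equilibria}
For $Q\in\K(m)$, let $m^Q_t(w)$ be the conditional law of $\xi_t$ given $W=w$. The increments of $W$ after time $t$ are independent of $\G_t$. Averaging over them, we obtain a Borel and nonanticipative version, and we set $f^Q_t=F(\cdot,m^Q_t)$. We call $Q$ an \emph{equilibrium from $m$} if it minimizes $J(\cdot,f^Q)$ over $\K(m)$, and we call $u^{f^Q}$ its \emph{value}. For any $Q\in\K(m)$ and $Q'\in\K(m')$,
\begin{equation}\label{gap}
\begin{split}
I(Q,Q')&:=J(Q,f^Q)-J(Q',f^Q)-J(Q,f^{Q'})+J(Q',f^{Q'})\\
&\ =\E'\int_0^\infty e^{-t}\,\mathcal I(m^Q_t,m^{Q'}_t)\,dt\ge0 .
\end{split}
\end{equation}

\begin{prop}\label{equil}
There is an equilibrium from every $m\in\Pw$. If $Q$ is an equilibrium and $t\ge0$, then, for a.e.\ $w$, $u^{f^Q}_t(\cdot,w)$ is the value of an equilibrium from $m^Q_t(w)$.
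\end{prop}

\begin{proof}
For $Q'\in\K(m)$, the set $C(Q')=\{Q\in\K(m):J(Q,f^{Q'})\le J(Q',f^{Q'})\}$ is compact. Given $Q_1,\dots,Q_n\in\K(m)$, let $a_{ij}=J(Q_i,f^{Q_j})-J(Q_j,f^{Q_j})$. By \eqref{gap}, $a_{ij}+a_{ji}\le0$. The minimax theorem gives, over probability vectors,
\[
\min_\lambda\max_\nu\sum\lambda_ia_{ij}\nu_j=\max_\nu\min_\lambda\sum\lambda_ia_{ij}\nu_j\le\max_\nu\sum\nu_ia_{ij}\nu_j\le0 .
\]
Since $J$ is affine in $Q$, some convex combination of the $Q_i$ lies in all the $C(Q_j)$. By compactness there is a $Q$ which lies in every $C(Q')$. For $Q_s=(1-s)Q+sQ'$, the relation $Q\in C(Q_s)$ reads $J(Q,f^{Q_s})\le J(Q',f^{Q_s})$. As $\dw(m^{Q_s}_t,m^Q_t)\le2Rt\sqrt s$, letting $s\to0$ shows that $Q$ is an equilibrium.

Now let $Q$ be an equilibrium and $f=f^Q$. Let $Q^{t,w}$ be the conditional law, given $W|_{[0,t]}$, of the pair shifted at time $t$. For a.e.\ $w$ it belongs to $\K(m^Q_t(w))$ and generates the environment $f^{t,w}$. Since $M$ is a martingale, $J(Q^{t,w},f^{t,w})=\int u^f_t(\cdot,w)\,dm^Q_t(w)$. Hence $Q^{t,w}$ is an equilibrium.
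\end{proof}

\subsection*{Stable measures}
Let $\bar Q$ be an equilibrium from $\bar m$, with environment $\bar f$ and value $\bar u$. For $Q\in\K(m)$ we set $\mathcal E(Q)=J(Q,f^Q)-J(\bar Q,f^Q)$. By \eqref{gap} and Lemma \ref{control},
\begin{equation}\label{excess}
\begin{gathered}
\mathcal E(Q)=J(Q,\bar f)-J(\bar Q,\bar f)+I(Q,\bar Q),\\
J(Q,\bar f)-J(\bar Q,\bar f)\ge\int\bar u\,d(m-\bar m)\ge-K_0\dw(m,\bar m).
\end{gathered}
\end{equation}

\begin{defn}
The measure $\bar m$ is \emph{stable} if, for some equilibrium $\bar Q$ from $\bar m$, the conditions $m_n\to\bar m$, $Q_n\in\K(m_n)$ and $\limsup\mathcal E(Q_n)\le0$ imply $\|f^{Q_n}-\bar f\|_*\to0$.
\end{defn}

Every equilibrium $Q$ from $\bar m$ satisfies $\mathcal E(Q)\le0$. Hence all equilibria from a stable $\bar m$ have the same value, which we denote by $U^*(\cdot,\bar m)$.

\begin{prop}\label{stable}
Under {\rm(SM)} every measure is stable. Under {\rm(SC)}, $\bar m$ is stable if it satisfies {\rm(a)} or {\rm(b)} of Theorem \ref{flow} for the environment of some equilibrium from $\bar m$. In particular, absolutely continuous measures are then stable.
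\end{prop}

\begin{proof}
Let $m_n$ and $Q_n$ be as in the definition. By \eqref{excess}, $I(Q_n,\bar Q)\to0$ and $J(Q_n,\bar f)\to J(\bar Q,\bar f)$.

Assume (SM). Every subsequence has a further one along which $\mathcal I(m^{Q_n}_t,m^{\bar Q}_t)\to0$ for a.e.\ $(t,w)$. The measure $m^{Q_n}_t(w)$ is obtained from $m_n$ by moving mass by at most $Rt+\sigma|w_t|$, so these measures form a relatively compact sequence in $\Pw$. By (SM), each limit point $\mu$ satisfies $F(\cdot,\mu)=\bar f_t(\cdot,w)$. Thus $\|f^{Q_n}_t-\bar f_t\|_\infty\to0$ a.e., and we conclude by dominated convergence.

In the second case, Lemma \ref{control}(i) and Theorem \ref{flow} show that $Q_n\to\bar Q$ weakly, and that $\gamma$ is a function of $(\gamma_0,W)$ under $\bar Q$. Given $t$ and $\ep>0$, choose a bounded continuous $g$ with
\[
\E^{\bar Q}|\gamma_t-\gamma_0-g(\gamma_0,W)|^2<\ep^2 .
\]
The integrand is bounded and continuous, so the same inequality holds under $Q_n$ for large $n$. For every $w$, the images of $m_n$ under $x\mapsto x+g(x,w)+\sigma w_t$ converge in $\Pw$ to the image of $\bar m$. Therefore $\limsup\E'\dw(m^{Q_n}_t,m^{\bar Q}_t)\le2\ep$, and $\|f^{Q_n}-\bar f\|_*\to0$.
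\end{proof}

\section{The master equation}

\subsection*{The notion of weak solution}
Let $U:\R^d\times\Pw\to\R$ be bounded and $K$-Lipschitz in $x$. For $|\theta|\le1$ we set
\[
\hat U_\theta(X,Y,z)=\E\big[U(X,\Law(X))-U(Y,\Law(X))\big]+\theta U(z,\Law(X)),
\]
and we define $\hat F_\theta$ in the same way. When $\theta=0$, the variable $z$ and all terms involving it are dropped.

Let $V_\theta$ be the lower semicontinuous envelope of $\hat U_\theta$ in $\HH$. It changes by at most $K\E|Y-Y'|+K|\theta||z-z'|$ when $(Y,z)$ is replaced by $(Y',z')$. Hence the first-order part $p=(p_X,p_Y,p_z)$ of any element of $D^{2,-}V_\theta$ satisfies
\begin{equation}\label{pbound}
|p_Y|\le K\ \text{ a.s.}\qquad\text{and}\qquad|p_z|\le K|\theta| .
\end{equation}

\begin{defn}\label{def}
A bounded map $U:\R^d\times\Pw\to\R$ is a \emph{weak solution} of \eqref{ME} if there is a $K$ such that $U$ is $K$-Lipschitz in $x$ and, for all $|\theta|\le1$, $Z=(X,Y,z)\in\HH$ and $(\X,p)\in D^{2,-}V_\theta(Z)$,
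\begin{equation}\label{weak}
V_\theta(Z)-\beta\Lambda(\X)+\E\big[H^K(p_X,X)-H(-p_Y,Y)\big]+\theta H(p_z/\theta,z)\ge\hat F_\theta(Z).
\end{equation}
\end{defn}

No continuity in $m$ is required. If the definition holds for some $K$, it holds for all larger ones. We may therefore take the same $K>K_0$ for any finite number of weak solutions, and use it in section 2. The main result of the paper is the following.

\begin{thm}\label{main}
Assume {\rm(H)} and {\rm(F)}, and let $\beta\ge0$.

{\rm(i)} Under {\rm(SC)}, \eqref{ME} has a weak solution. All weak solutions coincide, and are continuous, at every point $(x,m)$ with $m$ absolutely continuous. If $d=1$ or $H=|p|^2/2$, the same is true whenever $m$ vanishes on sets of finite $\mathcal H^{d-1}$ measure.

{\rm(ii)} Under {\rm(SM)}, \eqref{ME} has exactly one weak solution, and it is continuous on $\R^d\times\Pw$.
\end{thm}

It follows from Proposition \ref{stable} and Theorems \ref{unique} and \ref{exist} below.

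\subsection*{Consistency with classical solutions}

\begin{prop}\label{consist}
Assume that $U$ is bounded, that $D_xU$ and $D_mU$ are bounded and Lipschitz continuous, and that $b\mapsto U(x+b,(id+b)\sharp m)$ is of class $C^2$ for all $(x,m)$. Then $U$ is a weak solution if and only if it satisfies \eqref{ME} at every point.
\end{prop}

\begin{proof}
Let $\rho(x,m)$ be the left-hand side of \eqref{ME} minus $F$. Fix $Z$ and set
\[
m=\Law(X),\quad\nu=m-\Law(Y)+\theta\delta_z,\quad q=D_xU(X,m),\quad r=\int D_mU(x,m,X)\nu(dx).
\]
The function $V=V_\theta=\hat U_\theta$ is of class $C^{1,1}$, and
\[
DV(Z)=(q+r,-D_xU(Y,m),\theta D_xU(z,m)).
\]
If $(\X,p)\in D^{2,-}V(Z)$, then $p=DV(Z)$ and
\[
\Lambda(\X)\le\Delta_bV(Z+\iota b)|_{b=0}=\int\mathcal MU(\cdot,m)\,d\nu .
\]
The right-hand side is the supremum of $\Lambda(\X)$ over the subjet. Indeed, for $Z'\perp\iota\R^d$ and any $\ep>0$,
\[
V(Z+\iota b+Z')\ge V(Z+\iota b)+\langle DV(Z),Z'\rangle-\ep|b|^2-C_\ep\|Z'\|^2 .
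\]
Thus \eqref{weak} at $Z$ is equivalent to
\[
\int\rho(\cdot,m)\,d\nu+\E\big[H^K(q+r,X)-T(q,q+r,X)\big]\ge0 .
\]
If $K\ge\|D_xU\|_\infty$, the bracket lies between $0$ and $C|r|^2$. Hence $\rho=0$ implies \eqref{weak}. Conversely, the choice $Y=X$ gives $\theta\rho(z,m)\ge-C\theta^2$ for all $|\theta|\le1$, so $\rho(z,m)=0$.
\end{proof}

\subsection*{The uniqueness of weak solutions}

\begin{thm}\label{unique}
Let $U$ be a weak solution and let $\bar m$ be stable. If $m_n\to\bar m$, then $U(z,m_n)\to U^*(z,\bar m)$ for all $z$. In particular $U(\cdot,\bar m)=U^*(\cdot,\bar m)$, and $U$ is continuous at the points $(z,\bar m)$.
\end{thm}

The theorem is a consequence of the next estimate, which is proved after it.

\begin{prop}\label{super}
Let $U$ be bounded and $K$-Lipschitz in $x$, and assume that \eqref{weak} holds for a given $\theta$. Let $\bar Q$ be an equilibrium from some $\bar m\in\Pw$, with environment $\bar f$ and value $\bar u$. Then, for all $m\in\Pw$ and $z\in\R^d$,
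\[
\int U(\cdot,m)\,d(m-\bar m)+\theta\big(U(z,m)-\bar u(z)\big)\ge\inf_{Q\in\K(m)}\big[\mathcal E(Q)-|\theta|\,\|f^Q-\bar f\|_*\big].
\]
\end{prop}

\begin{proof}[The proof of Theorem \ref{unique}]
Let $\bar Q$ be the equilibrium in the definition of stability. Fix a sign and set $\theta_n=\pm(\dw(m_n,\bar m)+1/n)^{1/2}$. For large $n$, Proposition \ref{super} provides $Q_n\in\K(m_n)$ such that
\[
\theta_n\big(U(z,m_n)-\bar u(z)\big)\ge\mathcal E(Q_n)-|\theta_n|\,\|f^{Q_n}-\bar f\|_*-(K+1)\theta_n^2 .
\]
Since $U$, $\bar u$ and $F$ are bounded, $\limsup\mathcal E(Q_n)\le0$, and stability gives $\|f^{Q_n}-\bar f\|_*\to0$. On the other hand, $\mathcal E(Q_n)\ge-K_0\theta_n^2$ by \eqref{excess}. Dividing by $|\theta_n|$, we obtain $\liminf\pm(U(z,m_n)-\bar u(z))\ge0$ for both signs.
\end{proof}

\begin{proof}[The proof of Proposition \ref{super}]
We introduce a zero-sum game in $\HH$. For $v=(v^1,v^2,v^3)\in\HH$ with components in $B_R$, let
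\begin{equation}\label{cost}
\mathcal C(Z,v)=\E\big[L(X,v^1)-L(Y,v^2)\big]+\theta L(z,v^3)+\hat F_\theta(Z).
\end{equation}
This function is bounded and Lipschitz continuous. We write $v=(a,b)$. The part $a$, chosen by the minimizer, consists of $v^1$ and, if $\theta>0$, of $v^3$. The part $b$ consists of the other components. For a triple $v=(a,b)$ of controls, the third of which is pure, we set
\[
Z_t=Z+\int_0^tv_s\,ds+\sigma\iota W_t,\qquad\mathcal J(Z,a,b)=\E'\int_0^\infty e^{-t}\mathcal C(Z_t,v_t)\,dt .
\]
The lower value $\underline V(Z)=\sup_b\inf_a\mathcal J(Z,a,b)$ is bounded and Lipschitz continuous. The Hamiltonian of the game is
\begin{align*}
\mathcal H(p,Z)&=-\inf_a\sup_b\big[\langle p,v\rangle+\mathcal C(Z,v)\big]\\
&=\E\big[\bar H(p_X,X)-\bar H(-p_Y,Y)\big]+\theta\bar H(p_z/\theta,z)-\hat F_\theta(Z),
\end{align*}
and it is globally Lipschitz continuous on $\HH\times\HH$. Since $H^K\le\bar H$, \eqref{pbound} and \eqref{weak} show that $V_\theta$ is a viscosity supersolution of
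\begin{equation}\label{isaacs}
V-\beta\Lambda(D^2V)+\mathcal H(DV,Z)=0\quad\text{in }\HH .
\end{equation}

\smallskip
\emph{Step 1: $\underline V$ is a subsolution of \eqref{isaacs}.} Let $(\X,p)\in D^{2,+}\underline V(Z)$. Fix an $a^0$ independent of $(t,w)$ and, for $h>0$, an $h^2$-optimal $b$. Let $b^{h,w}$ be the shift of $b$ at time $h$, and let $(a^j)$ be a dense sequence of controls of the minimizer. The minimizer plays $a^0$ up to time $h$, and then the first $a^j$ for which $\mathcal J(Z_h,a^j,b^{h,w})\le\underline V(Z_h)+h^2$. This gives
\[
\underline V(Z)\le\E'\Big[\int_0^he^{-t}\mathcal C(Z_t,(a^0,b_t))\,dt+e^{-h}\underline V(Z_h)\Big]+2h^2 .
\]
Applying \eqref{taylor} to $-\underline V$, dividing by $h$ and letting $h\to0$, we find
\[
\underline V(Z)-\beta\Lambda(\X)\le\sup_b\big[\langle p,(a^0,b)\rangle+\mathcal C(Z,(a^0,b))\big].
\]
It remains to take the infimum over $a^0$.

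\smallskip
\emph{Step 2: $\underline V\le V_\theta$.} Let $\delta,\ep>0$. By Stegall's principle there are linear forms $\ell_1,\ell_2$ of norm at most $\ep$ such that
\[
\big(\underline V(Z)-\ep\|Z\|^2-\ell_1(Z)\big)-\big(V_\theta(Z')+\ep\|Z'\|^2+\ell_2(Z')\big)-\frac{\|Z-Z'\|^2}{2\delta}
\]
has a strong maximum at some $(Z_1,Z_2)$. We apply Lemma \ref{lions} with $\Pi$ the projection onto $\iota\R^d$, so that $\Lambda(\Pi^\perp)=0$. The viscosity inequalities extend to the closures of the jets, and subtracting them gives
\[
\underline V(Z_1)-V_\theta(Z_2)\le C\|Z_1-Z_2\|+C\ep(1+\|Z_1\|+\|Z_2\|).
\]
By Young's inequality the maximum is at most $C(\delta+\ep)$. We conclude by taking $Z=Z'$ and letting $\delta,\ep\to0$.

\smallskip
\emph{Step 3: the choice of $b$.} Take $X$ with law $m$ and a free $Y$ with law $\bar m$. If $Q$, $Q^2$ and $Q^3$ are the strategies generated by the three controls from $X$, $Y$ and $z$, then
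\[
\mathcal J(Z,a,b)=J(Q,f^Q)-J(Q^2,f^Q)+\theta J(Q^3,f^Q).
\]
Let $\ep>0$. By Lemma \ref{control}(ii), the maximizer can ensure that $J(Q^2,f)\le J(\bar Q,f)+\ep$ for all $f$. If $\theta<0$, the maximizer can also ensure that $J(Q^3,\bar f)\le\bar u(z)+\ep$. If $\theta>0$, we use instead that $J(Q^3,\bar f)\ge\bar u(z)$ always holds. With this $b$ we have, for every $a$,
\[
\mathcal J(Z,a,b)\ge\mathcal E(Q)+\theta\bar u(z)-|\theta|\,\|f^Q-\bar f\|_*-2\ep .
\]
Since $\hat U_\theta(Z)\ge V_\theta(Z)\ge\underline V(Z)$, the proof is complete.
\end{proof}

\subsection*{The existence of weak solutions}

\begin{thm}\label{exist}
Under either {\rm(SC)} or {\rm(SM)}, \eqref{ME} has a weak solution.
\end{thm}

We rely on the following criterion, which is also used in section 5.

\begin{lem}\label{verif}
Let $U:\R^d\times\Pw\to\R$ and $\mathcal R\subset\Pw$ have the following properties.
\begin{enumerate}
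\item[(i)] From each $m\in\mathcal R$ there is an equilibrium $Q$ such that $u^{f^Q}_t=U(\cdot,m^Q_t)$ a.s., for every $t\ge0$.
\item[(ii)] For each $m\in\Pw$ there are $m_n\in\mathcal R$ such that $m_n\to m$ and $U(\cdot,m_n)\to U(\cdot,m)$ pointwise.
\end{enumerate}
Then $U$ is a weak solution.
\end{lem}

\begin{proof}[The proof of Theorem \ref{exist}]
Under (SM), let $\mathcal R=\Pw$. Under (SC), let $\mathcal R$ be the set of $m$ from which there is an equilibrium whose value is tame at $m$-a.e.\ point. In both cases $\mathcal R$ contains the absolutely continuous measures and, by Proposition \ref{stable}, consists of stable measures.

We set $U=U^*$ on $\R^d\times\mathcal R$. For $m\notin\mathcal R$, we let $U(\cdot,m)$ be any pointwise limit of $U^*(\cdot,m_n)$ with $\mathcal R\ni m_n\to m$. Such limits exist by Lemma \ref{control}(iii), so (ii) holds. Let $m\in\mathcal R$ and let $Q$ be an equilibrium from $m$. By Proposition \ref{equil}, $u^{f^Q}_t$ is a.s.\ the value of an equilibrium from $m^Q_t$. Under (SC), Theorem \ref{flow} shows that it is tame at $m^Q_t$-a.e.\ point. In both cases $m^Q_t\in\mathcal R$ a.s., and (i) follows.
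\end{proof}

\begin{proof}[The proof of Lemma \ref{verif}]
By Lemma \ref{control}(iii), $U$ is bounded and $K_0$-Lipschitz in $x$. Let $(\X,p)\in D^{2,-}V_\theta(Z)$ and $h\in(0,1)$. By (ii), there is a free $X^h$ such that
\[
\Law(X^h)\in\mathcal R,\qquad\|X^h-X\|\le h^2,\qquad\hat U_\theta(X^h,Y,z)\le V_\theta(Z)+h^2 .
\]
Let $Q$ be the equilibrium from $\Law(X^h)$ given by (i). We realize it as the law of a pair $(W,\gamma)$ on $\Omega\times\Omega'$ with $\gamma_0=X^h$.

Set $v_t=(\dot\gamma_t,-D_pH(-p_Y,Y),\alpha_t)$. Here $\alpha_t=-D_pH(p_z/\theta,z)$ if $\theta<0$, while $\alpha$ is a pure control which is $h^2$-optimal for $u^{f^Q}(z)$ if $\theta>0$. These velocities lie in $B_R$ by \eqref{pbound}. Let
\[
Z_t=(X^h,Y,z)+\int_0^tv_s\,ds+\sigma\iota W_t .
\]
For a.e.\ $w$, the first component $\xi_t$ of $Z_t$ has law $m^Q_t(w)$.

We apply Lemma \ref{control}(iv), in the environment $f^Q$, to each component. The expectation of $M_h-M_0$ vanishes for the first one and is nonnegative for the other two. For the third it is at most $h^2$ if $\theta>0$. Combining these relations with weights $1,-1,\theta$ and using (i), we obtain, with $\mathcal C$ as in \eqref{cost},
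\[
V_\theta(Z)+2h^2\ge\E'\Big[\int_0^he^{-t}\mathcal C(Z_t,v_t)\,dt+e^{-h}V_\theta(Z_h)\Big].
\]
Then \eqref{taylor} gives
\begin{equation}\label{onestep}
V_\theta(Z)-\beta\Lambda(\X)\ge\frac1h\,\E'\int_0^h\big(\langle p,v_t\rangle+\mathcal C(Z_t,v_t)\big)dt-o(1).
\end{equation}
By Lemma \ref{foc} and \eqref{dual},
\begin{equation}\label{firstslot}
p_X\cdot\dot\gamma_t+L(\xi_t,\dot\gamma_t)=-T(P_t,p_X,\xi_t)\ge-H^K(p_X,\xi_t),
\end{equation}
and $|H^K(p_X,\xi_t)-H^K(p_X,X)|\le C(1+|p_X|)|\xi_t-X|$. For the other two components,
\[
p_Y\cdot v^2_t-L(Y,v^2_t)=H(-p_Y,Y),\qquad p_z\cdot\alpha_t+\theta L(z,\alpha_t)\ge-\theta H(p_z/\theta,z),
\]
with equality in the latter if $\theta<0$. Since $\E'\|Z_t-Z\|\le C\sqrt h$ for $t\le h$, letting $h\to0$ in \eqref{onestep} yields \eqref{weak}.
\end{proof}

\section{Relation with the solutions of Cardaliaguet and Souganidis}

In our notation, the definition in \cite[Section 3]{CS} is as follows. Let $U$ be bounded, continuous, and Lipschitz continuous and semiconcave in $x$ uniformly in $m$, and set
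\[
V^\ep(X,Y)=\hat U_0(X,Y)+\ep\|\Law(X)\|_\infty .
\]
Then $U$ is a \emph{CS solution} if there is a $C$ such that, whenever $\ep\in(0,1)$, $\|\Law(X)\|_\infty<\infty$ and $(\X,p)\in\bar D^{2,-}V^\ep(X,Y)$,
\begin{multline}\label{CSineq}
\hat U_0(X,Y)-\beta\Lambda(\X)+\E\big[T(D_xU(X,\Law(X)),p_X,X)-H(-p_Y,Y)\big]\\
\ge\hat F_0(X,Y)-C\ep(1+\|\Law(X)\|_\infty).
\end{multline}

\begin{thm}\label{relation}
Assume {\rm(SC)}, and that \eqref{ME} has a continuous weak solution $U$, as is the case under {\rm(SM)}. Then the CS solutions are exactly the functions $U+c(m)$ with $c$ bounded and continuous.
\end{thm}

We start with a lemma which is needed again in the next section.

\begin{lem}\label{support}
Let $U$ be a weak solution or a CS solution. Assume that $m\mapsto U(x,m)-U(0,m)$ is continuous at $\bar m$ for every $x$. If $K$ is large enough and $\bar u$ is the value of an equilibrium from $\bar m$, then $U(\cdot,\bar m)-\bar u$ is constant on the support of $\bar m$.
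\end{lem}

\begin{proof}
We first check that a CS solution satisfies \eqref{weak} for $\theta=0$. Let $(\X,p)\in D^{2,-}\hat U_0(Z)$ and $\eta>0$. Let $\psi$ be the quadratic function with value $\hat U_0(Z)$, gradient $p$ and Hessian $\X-4\eta I$ at $Z$. On a closed ball around $Z$ we have $\hat U_0-\psi\ge\eta\|\cdot-Z\|^2$. After the addition of a linear form of norm at most $\ep$, the lower semicontinuous function $V^\ep-\psi$ attains its minimum over this ball at some $Z_\ep=(X_\ep,Y_\ep)$. The minimum values tend to $0$, because $\hat U_0$ is continuous and variables with bounded density are dense in $L^2$. Hence $Z_\ep\to Z$ and $\ep\|\Law(X_\ep)\|_\infty\to0$. We write \eqref{CSineq} at $Z_\ep$, bound $T$ by $H^K$, and let $\ep\to0$ and then $\eta\to0$.

In both cases, Proposition \ref{super} with $\theta=0$ and \eqref{excess} now give
\[
\int(U(\cdot,m)-\bar u)\,d(m-\bar m)\ge0\qquad\text{for all }m\in\Pw .
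\]
Following Lions (see \cite[Section 1]{CS}), we take $m=(1-s)\bar m+s\delta_x$ and let $s\to0$. This shows that $U(\cdot,\bar m)-\bar u$ is everywhere at least its mean under $\bar m$. It therefore equals this mean on the support of $\bar m$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{relation}]
Let $U'$ be a CS solution. By Lemma \ref{support} and Theorem \ref{unique}, $U'(\cdot,m)-U(\cdot,m)$ is constant whenever $m$ has a positive density. By continuity, this holds for all $m$.

Since \eqref{CSineq} is unaffected by the addition of $c(m)$, it remains to show that $U$ is a CS solution. By Theorem \ref{unique}, $U=U^*$ on the dense set $\mathcal R$ defined under (SC) in the proof of Theorem \ref{exist}. Hence $U$ is uniformly semiconcave in $x$ and has property (i) of Lemma \ref{verif}. As $U$ is continuous, $D^+_xU$ is upper semicontinuous in $(x,m)$.

Let $m=\Law(X)$ have a bounded density, and let $(\X,p)\in D^{2,-}V^\ep(X,Y)$. We repeat the proof of Lemma \ref{verif} with $\theta=0$, with $V^\ep$ in place of $V_\theta$, and with $X^h$ of law $m$. There are two changes. First, Theorem \ref{flow} gives $\|m^Q_h\|_\infty\le e^{Ch}\|m\|_\infty$, so the penalization produces an error of at most $C\ep\|m\|_\infty$ in \eqref{onestep}. Second, we use the equality in \eqref{firstslot}. We have $P_t\in D^+_xU(\xi_t,m^Q_t)$, and $U(\cdot,m)$ is a.s.\ differentiable at $X$. Hence $P_t\to D_xU(X,m)$ in probability as $h\to0$, uniformly in $t\le h$. This gives \eqref{CSineq}.

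Finally, along a sequence $(X_n,Y_n)$ defining an element of $\bar D^{2,-}V^\ep(X,Y)$, we have $\|\Law(X_n)\|_\infty\to\|m\|_\infty$ and $D_xU(X_n,\Law(X_n))\to D_xU(X,m)$ in probability. Thus \eqref{CSineq} extends to the closure of the subjet.
\end{proof}

\section{The sharpness of the results}

In this section $H=|p|^2/2$, so that $R=K$ and $L(x,v)=|v|^2/2$ on $B_R$.

\subsection*{The failure at singular measures}
The first coupling is invariant under translations, and the common noise therefore has no regularizing effect on it.

\begin{thm}\label{ex1}
There is an odd $k\in C_c^\infty(\R)$ such that, for all $d\ge1$ and $\beta\ge0$, the coupling $F(x,m)=\int k(x_1-y_1)m(dy)$, which satisfies {\rm(F)} and {\rm(SC)}, has the following properties.
\begin{enumerate}
\item[(i)] Equation \eqref{ME} has no CS solution and no continuous weak solution.
\item[(ii)] There are two weak solutions whose difference is not constant in $x$ at some $\bar m$. This $\bar m$ has a bounded density with respect to $\mathcal H^{d-1}$ on the union of four hyperplanes.
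\end{enumerate}
\end{thm}

\begin{proof}
Since $k$ is odd, $\mathcal I=0$, and (F) and (SC) are clear. We construct two equilibria from the same measure whose values do not differ by a constant on its support.

\smallskip
\emph{Step 1: the kernel.} Let $g\le0$ be smooth, even and supported in $[-2,2]$, with $g(0)=0$ and $g(1)=-1$. Let $\chi$ be smooth, odd, supported in $[-3,3]$ and positive on $(0,2]$. Place masses $\ep,\ep,\mu,\mu$, where $\mu=\frac12-\ep\ge\frac14$, at the points $(a_1,a_2,a_3,a_4)=(0,D,3D,7D)$. The differences $a_l-a_{l'}$, $l\ne l'$, are distinct nonzero multiples of $D$. With $i\in\{1,2\}$ and $j\in\{3,4\}$, we set $\psi_{ij}=\frac12g+(-1)^{i+j}\chi$ and
\[
k(x)=\frac1\mu\sum_{i,j}\big[\psi_{ij}(x-a_i+a_j)-\psi_{ij}(-x-a_i+a_j)\big].
\]
For $D>10$, $|k|$ is bounded by a number $A$ independent of $D$ and $\ep$. We fix $D>10$ such that $(D/2-2)^2\ge16A$. Let $\bar m$ be the product of the above atomic measure with the uniform measure on $[0,1]^{d-1}$.

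\smallskip
\emph{Step 2: two equilibria.} Let $K\ge1$, and let $\varphi$ minimize $\int_0^\infty e^{-t}(\frac12\dot y^2+g(y))dt$ among $K$-Lipschitz paths starting from $0$. Replacing $\varphi$ by $\min(|\varphi|,2)$, we may assume that $0\le\varphi\le2$. The path $\min(t,1)$ has negative cost, so $\varphi\not\equiv0$.

Fix $s=\pm1$. Let the players starting at $a_l$ have displacement $\eta^l_te_1+\sigma W_t$, where $\eta^i=s(-1)^i\varphi$ and $\eta^j=0$. If one of these players has first displacement coordinate $y+\sigma W^1_t$ instead, the coupling takes a deterministic value $\Phi^l_t(y)$, and $|\Phi^l_t|\le A$. For $|y|\le D/2$,
\[
\Phi^i_t(y)=\sum_j\psi_{ij}(y)=g(y),\qquad\Phi^j_t(y)=-\frac\ep\mu\sum_i\psi_{ij}(\eta^i_t-y).
\]
We check optimality path by path, using Hardy's inequality
\[
\int_0^\infty e^{-t}\,\frac{y_t^2}8\,dt\le\int_0^\infty e^{-t}\,\frac{\dot y_t^2}2\,dt\qquad(y_0=0),
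\]
which follows from $\int e^{-t}y^2=2\int e^{-t}y\dot y$. Motion in the other coordinates only adds to the cost.

Since $g'$ is odd and $\chi'$ is even, $(\Phi^j_t)'(0)=0$. Also $|(\Phi^j_t)''|\le C\ep$ on $[-D/2,D/2]$. For small $\ep$, the choice of $D$ gives $\Phi^j_t(y)\ge\Phi^j_t(0)-y^2/8$ for all $y\in\R$. Hence $\eta^j=0$ is optimal.

For a player starting at $a_i$, let $\bar y$ be the projection of $y$ onto $[-2,2]$. Then $\Phi^i_t(y)\ge g(\bar y)-(y-\bar y)^2/8$. Along a path, the kinetic energy of $y$ is the sum of those of $\bar y$ and $y-\bar y$. The cost of $y$ is thus at least that of $\bar y$ in the potential $g$, and $\pm\varphi$ are optimal.

We have found two equilibria from $\bar m$. Their values $u^\pm$ agree on $\{x_1=a_1\}$. Since $\Phi^3_t(0)=-\frac\ep\mu(g(\varphi_t)-2s\chi(\varphi_t))$,
\[
u^+-u^-=\frac{4\ep}\mu\int_0^\infty e^{-t}\chi(\varphi_t)\,dt>0\qquad\text{on }\{x_1=a_3\}.
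\]

\smallskip
\emph{Step 3: conclusion.} The kernel does not depend on $K$. By Lemma \ref{support}, no weak solution or CS solution is continuous modulo constants at $\bar m$. This proves (i).

Let $U$ be the weak solution built in Theorem \ref{exist}. There are then $m_n\to\bar m$ such that $U(\cdot,m_n)$ converges pointwise to some $\psi$ for which $\psi-U(\cdot,\bar m)$ is not constant. By a diagonal argument we may take $m_n\in\mathcal R$. As $\bar m$ is not stable, $\bar m\notin\mathcal R$. The construction therefore also allows the choice $U(\cdot,\bar m)=\psi$, which proves (ii).
\end{proof}

\subsection*{The failure for Lipschitz couplings}
Without (SC) and (SM), the constant may be undetermined even at absolutely continuous measures.

\begin{thm}\label{ex2}
Let $d=1$ and $\beta=0$. There is an $F$ satisfying {\rm(F)} for which \eqref{ME} has continuous weak solutions $U_s$, $s\ge0$, that are pairwise distinct at every $m$ supported in $(-\infty,0)$.
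\end{thm}

\begin{proof}
Let $E\subset[0,1]$ be the Cantor set made of two copies of itself scaled by $1/5$. Let $c$ be its Cantor function, extended by $0$ and $1$. We set
\[
b(x)=e^{-x^2}\operatorname{dist}(x,E)^{1/2},\quad u(x)=-\int_0^xb,\quad F(x,m)=u(x)+\frac{b(x)^2}2+\int\arctan\,dm .
\]
Then $F$ is bounded and Lipschitz continuous, and $\mathcal I=0$. For every Lipschitz path,
\[
\int_0^\infty e^{-t}\Big(\frac{\dot\gamma^2}2+u(\gamma)+\frac{b(\gamma)^2}2\Big)dt=u(\gamma_0)+\frac12\int_0^\infty e^{-t}(\dot\gamma-b(\gamma))^2dt .
\]
Hence, for $K\ge\|b\|_\infty$, every solution of $\dot\gamma=b(\gamma)$ is optimal in every environment.

Since $\sum_n2^n5^{-n/2}<\infty$, the function $1/b$ is locally integrable, and $\tau_s(x)=\int_0^xdy/b(y)+sc(x)$ is an increasing homeomorphism of $\R$. The maps $\Phi^s_t(x)=\tau_s^{-1}(\tau_s(x)+t)$ form a continuous flow. Its trajectories solve $\dot\gamma=b(\gamma)$, because $b=0$ on $E$ and $|E|=0$ give
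\[
\int_0^tb(\Phi^s_r(x))\,dr=\int_x^{\Phi^s_t(x)}b\,d\tau_s=\Phi^s_t(x)-x .
\]
Following $\Phi^s$ is thus an equilibrium from every $m$, with value
\[
U_s(x,m)=u(x)+\int_0^\infty e^{-t}\int_\R\arctan\Phi^s_t(y)\,m(dy)\,dt .
\]
This function is continuous. By the flow property, Lemma \ref{verif} applies to it with $\mathcal R=\Pw$. Finally, for $y<0$, $\Phi^s_t(y)$ is nonincreasing in $s$, and strictly decreasing in $s$ for large $t$. This gives the last claim.
\end{proof}

\end{document}
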